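\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Free Torus Actions and the Adams--Novikov Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every framed bordism class of positive dimension contains a manifold with a free circle action. More precisely, we consider framings of manifolds with a free $T^r$ action which are invariant up to a twist by complex vector bundles on the orbit space. We prove that these represent exactly the classes of Adams--Novikov filtration at least $r$. This supplies a converse to a theorem of Knapp on invariant framings, whose literal converse is false. As an application, we determine which framed bordism classes contain a manifold with a free $T^2$ action, and in odd dimensions which contain one with a free $T^3$ action. The same construction describes the classical Adams filtration at the prime $2$ and produces a free $S^3$ action in every class of odd order.
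\end{abstract}
\maketitle

\section{Introduction}
A framing of a closed smooth manifold is a trivialization of its stable tangent bundle, and the bordism group of framed $n$-manifolds is the stable stem $\pi_n^s$. Given a compact Lie group, one can ask which elements of $\pi_n^s$ contain a manifold on which the group acts freely. This is the bordism version of the question of how symmetric an exotic sphere can be. There are real obstructions. Write $\alpha\colon\pi_n^s\to KO_n$ for the unit map. By theorems of Hitchin \cite{hitchin} and Lawson and Yau \cite{lawson-yau}, a class with $\alpha\neq0$ contains no manifold with a free $S^3$ action.

The classical way to produce examples is the transfer. A principal $T^r$-bundle over a framed manifold has an invariant framing, and this defines a map
\[\pi^s_{n-r}(BT^r_+)\to\pi_n^s\]
which has been studied at length \cite{loffler-smith,becker-schultz,knapp-rank,iterated}. Knapp \cite{knapp-rank} proved that its image lies in Adams--Novikov filtration at least $r$. The Kahn--Priddy theorem \cite{kahn-priddy} says that the analogous transfer for a cyclic group of order $p$ is onto the $p$-torsion in positive stems, so one might hope that the circle transfer is onto in positive stems too. It is not: Knapp showed that it misses part of the odd primary $\beta$ family \cite{knapp-bistable}. Thus invariant framings do not decide the question even for the circle.

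We prove that there is no obstruction.

\begin{thm}\label{circle}
For $n\geq1$, every element of $\pi_n^s$ is represented by a closed framed manifold with a free smooth circle action. If $n\geq5$, the manifold can be chosen to be simply connected.
\end{thm}

The framings we use fail to be invariant in a controlled way. Let $P\to N$ be a principal $T^r$-bundle with associated line bundles $L_1,\dots,L_r$. Suppose that we are given virtual complex vector bundles $\xi_i$ of rank zero on $N$ and a stable isomorphism
\[TN\cong\sum_{i=1}^r(1-L_i^*)\otimes\xi_i .\]
Each $L_i$ is canonically trivial over $P$, so $P$ acquires a framing. We call this structure a \emph{twisted framing} (Definition~\ref{twisted}). Knapp's bound remains true for twisted framings, and it becomes sharp.

\begin{thm}\label{main}
Let $r\geq1$. An element of $\pi_n^s$ has Adams--Novikov filtration at least $r$ if and only if it is represented by a closed manifold with a free $T^r$ action and a twisted framing. If $n\geq r+4$, the manifold can be chosen to be simply connected.
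\end{thm}

The closest earlier description of the filtration is due to Laures \cite{laures}, extending work of Conner and Floyd \cite{conner-floyd} for $r=1$. It says that a class has filtration at least $r$ when it is the codimension $r$ corner of a manifold with suitable complex structures. Theorem~\ref{main} uses only closed manifolds. In particular, a class of filtration $r$ is determined modulo higher filtration by Chern numbers of the closed manifold $N$ (Proposition~\ref{numbers}).

Consider the case $r=1$. A framed manifold $M$ of positive dimension bounds a stably complex manifold $W$. The framing extends to a map $\phi$ from a trivial complex bundle to the stable tangent bundle of $W$, which in general has a kernel at some interior points. For generic $\phi$, the unit vectors in the kernel form a closed manifold $P$ of the same dimension as $M$, and scalar multiplication is a free circle action on $P$. The main point of the paper is that $P$ has a twisted framing which represents $-[M]$. The construction works over any target space, and Spanier--Whitehead duality then lets us iterate it.

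The orbit space of $P$ is the standard resolution of the degeneracy locus of $\phi$ \cite{porteous}. Its normal bundle data are those used by Koschorke in his singularity approach to vector bundle morphisms \cite{koschorke}. Virtual bundles of the form $(1-L)\otimes\xi$ also appear in the sharp construction of Ando, French and Ganter \cite{afg}. What we add is the bordism between $P$ and the boundary of $W$, and its consequences for the filtration.

We do not construct actions on homotopy spheres themselves. The problem of whether every exotic sphere admits a nontrivial smooth circle action \cite{schultz} is not settled here. Theorem~\ref{circle} shows that it cannot be settled by a vanishing theorem for a framed bordism invariant of arbitrary manifolds with circle action, in the way that $\alpha$ settles the problem for $S^3$.

\subsection*{Background}
Let $\K$ be one of $\R$, $\C$ and $\HH$, let $d=\dim_\R\K$, and let $G$ be the group of unit vectors in $\K$. Scalars and groups act on the right. Let $M\K$ be the corresponding bordism spectrum $MO$, $MU$ or $MSp$, and let $I\to S^0$ be the fiber of its unit map. For a spectrum $Y$, set
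\[F^r_\K\pi_n(Y)=\im\bigl(\pi_n(I^{\sm r}\sm Y)\to\pi_n(Y)\bigr).\]
In particular $F^1_\K\pi_n(Y)$ is the kernel of the Hurewicz map to $M\K_n(Y)$. The filtration $F_\C$ is the Adams--Novikov filtration. There are unital maps in both directions between $MO$ and $H\mathbb{F}_2$, so $F_\R$ is the classical mod $2$ Adams filtration. We use that $MU_*$ and $MSp_*[1/2]$ are torsion free and concentrated in even degrees \cite{stong}.

\begin{defn}\label{twisted}
Let $P$ be a closed $n$-manifold with a free action of $G^r$ and let $N=P/G^r$. If $E$ is a $\K$-vector bundle over $N$, its pullback to $P$ has two kinds of equivariant structure as a real bundle. We write $E$ for the pullback with the action $(p,e)g=(pg,e)$, and $E(i)$ for the pullback with the action $(p,e)g=(pg,eg_i)$.

A \emph{twisted framing} of $P$ consists of $\K$-vector bundles $E_1,\dots,E_r$ over $N$, of ranks $k_1,\dots,k_r$, and an equivariant isomorphism of real vector bundles
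\[\theta\colon TP\oplus\R^a\oplus\bigoplus_{i=1}^r\bigl(E_i(i)\oplus\K^{k_i}\bigr)\longrightarrow\R^{n+a}\oplus\bigoplus_{i=1}^r\bigl(E_i\oplus\K^{k_i}(i)\bigr)\]
for some $a\geq0$.
\end{defn}

After forgetting the action, $\theta$ has the form $TP\oplus\R^a\oplus V\cong\R^{n+a}\oplus V$. Adding a complement of $V$ to both sides gives a framing of $P$, well defined up to homotopy. We write $[P]$ for its bordism class. An invariant framing is a twisted framing with all $k_i=0$. For $\K=\C$, passing to the quotient recovers the description above with $\xi_i=E_i-\C^{k_i}$.

\subsection*{Results about Free Actions}
Here we derive the applications of Theorem~\ref{main}. We say that a class \emph{contains a free action} of a group if it is represented by a closed manifold with a free smooth action of that group. The framing is arbitrary and the manifold need not be connected.

\begin{proof}[Proof of Theorem~\ref{circle}]
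For $n\geq1$ the group $\pi_n^s$ is finite and $MU_n$ is torsion free, so $\pi_n^s=F^1_\C\pi_n^s$. Apply Theorem~\ref{main}.
\end{proof}

\begin{cor}
Let $\Sigma$ be a homotopy sphere of dimension $n\geq5$. There is a closed simply connected manifold $P_0$ which bounds a parallelizable manifold, such that $\Sigma\#P_0$ admits a free smooth circle action.
\end{cor}

\begin{proof}
By \cite{kervaire-milnor}, $\Sigma$ admits a framing. Let $P$ be a simply connected manifold with a free circle action in the same framed bordism class. Then $P_0=P\#(-\Sigma)$ is a framed boundary, and $\Sigma\#P_0$ is diffeomorphic to $P$.
\end{proof}

For tori of rank two and three we combine Theorem~\ref{main} with two classical facts, whose proofs are recalled in the appendix.

\begin{thm}\label{lowrank}
Let $x\in\pi_n^s$.
\begin{enumerate}
\item If $n\geq2$ is even, then $x$ contains a free $T^2$ action.
\item If $n\geq3$ is odd, then the following are equivalent: $x$ contains a free $T^2$ action; $x$ contains a free $T^3$ action; $\alpha(x)=0$.
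\end{enumerate}
\end{thm}

\begin{proof}
If $n$ is even, then $x\in F^2_\C$ by Lemma~\ref{lowfiltration}, and Theorem~\ref{main} applies.

Suppose that $n$ is odd and $\alpha(x)=0$. By Lemma~\ref{lowfiltration} we can write $x=J(u)+x'$ with $u\in\pi_n(O)$ and $x'\in F^3_\C$. The class $x'$ contains a free $T^3$ action by Theorem~\ref{main}. To represent $J(u)$, give the torus $T^n$ a framing which bounds and change it by $u$ inside a small disc. This adds $J(u)$ to the bordism class. Since $T^3$ acts freely on $T^n$, the disjoint union of the two manifolds is a free $T^3$ action in the class $x$.

A free $T^3$ action restricts to a free $T^2$ action. Finally, if $x$ contains a free $T^2$ action, then $\alpha(x)\in\eta^2KO_{n-2}$ by Lemma~\ref{alpha}. This group is zero when $n$ is odd.
\end{proof}

We have not determined which even dimensional classes contain a free $T^3$ action. Theorem~\ref{main} covers those of filtration greater than two, and Lemma~\ref{alpha} excludes those with $\alpha\neq0$.

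The next two results use the general form of our theorem, Theorem~\ref{general}.

\begin{cor}
Every class in the kernel of $\pi_n^s\to MSp_n$ contains a free $S^3$ action. A class of odd order and Adams--Novikov filtration at least $r$ contains a free $(S^3)^r$ action. In particular, every class of odd order contains a free $S^3$ action.
\end{cor}

\begin{proof}
By Theorem~\ref{general}, every element of $F^r_\HH\pi_n^s$ contains a free $(S^3)^r$ action. The case $r=1$ is the first claim. The ring spectrum $MSp[1/2]$ has even homotopy groups, so it receives a unital map from $MU$. Hence $F^r_\C\pi_n^s\subseteq F^r_\HH\pi_n^s$ after inverting $2$. If $x\in F^r_\C\pi_n^s$, then some $2^mx$ lies in $F^r_\HH\pi_n^s$, and if $x$ has odd order then it is a multiple of $2^mx$.
\end{proof}

\begin{cor}
Let $MB$ be the Thom spectrum of a map $B\to BO$. Every class in the kernel of $\pi_n(MB)\to MU_n(MB)$ is represented by a $B$-manifold with a free circle action. This applies to every torsion class in $MSU_*$ and in $MSp_*$.
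\end{cor}

\begin{proof}
Apply Theorem~\ref{general} with $\K=\C$, $r=1$ and $Y=MB$. The groups $MU_*(MSU)$ and $MU_*(MSp)$ are torsion free.
\end{proof}

\subsection*{Outline}
In Section~\ref{sec-transfer}, we identify the bordism groups of twisted framings with the homotopy groups of Thom spectra, and the passage to the underlying framed manifold with a transfer map. In Section~\ref{sec-degeneracy}, we construct a twisted framing from a nullbordism. In Section~\ref{sec-image}, we iterate this to compute the image of the $r$-fold transfer, prove Theorem~\ref{main}, and discuss characteristic numbers. The appendix contains the facts about low filtration and about $\alpha$ that were used above.

\section{The twisted transfer}\label{sec-transfer}
Let $\mathrm{Gr}_k$ be the Grassmannian of $k$-planes in $\K^\infty$, with tautological bundle $\gamma$. Over $BG$ we have the $\K$-line bundle $L=EG\times_G\K$ and the adjoint bundle $\ad$, of real rank $d-1$. On $B_k=\mathrm{Gr}_k\times BG$, consider the virtual real bundle of rank zero
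\[\zeta_k=\Hom_\K(L,\gamma)+\K^k-\gamma-\Hom_\K(L,\K^k).\]
Let $X_k$ be the Thom spectrum of $\zeta_k+\ad$.

A principal $G$-bundle $q\colon\widetilde B\to B$ and a virtual bundle $\zeta$ over $B$ determine a transfer map $B^{\zeta+\ad}\to\widetilde B^{\,q^*\zeta}$ \cite{becker-schultz}. On bordism groups it sends a manifold over $B$ to the total space of the induced $G$-bundle. The transfer for a product of bundles is the smash product of the transfers.

Take $\widetilde B=\mathrm{Gr}_k\times EG$. Over this space $L$ has a tautological unit section. Evaluating on it identifies $\Hom_\K(L,\gamma)$ with $\gamma$ and $\Hom_\K(L,\K^k)$ with $\K^k$, and so trivializes $q^*\zeta_k$.

\begin{defn}
The \emph{twisted transfer} is the composite
\[t_k\colon X_k\longrightarrow\widetilde B^{\,q^*\zeta_k}\simeq\Sigma^\infty_+\widetilde B\longrightarrow S^0,\]
where the last map is induced by collapsing $\widetilde B$ to a point.
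\end{defn}

For $k=0$ this is the ordinary transfer.

\begin{lem}\label{pt}
For any space $Z$, the group $\pi_n(X_{k_1}\sm\dots\sm X_{k_r}\sm Z_+)$ is the bordism group of closed $n$-manifolds $P$ with a free $G^r$ action, a twisted framing of ranks $k_1,\dots,k_r$, and an invariant map to $Z$. The map $t_{k_1}\sm\dots\sm t_{k_r}$ sends the class of $P$ to the class of the underlying framed manifold over $Z$.
\end{lem}

\begin{proof}
By the Pontryagin--Thom theorem, the group is the bordism group of closed manifolds $N$ of dimension $n-r(d-1)$ with a map to $B_{k_1}\times\dots\times B_{k_r}\times Z$ and a stable trivialization of
\[TN+\sum_i(\zeta_{k_i}+\ad_i).\]
The map classifies a principal $G^r$-bundle $P\to N$, bundles $E_i$, and an invariant map $P\to Z$. Real vector bundles on $N$ correspond to equivariant real vector bundles on $P$. Under this correspondence $TN\oplus\bigoplus_i\ad_i$ goes to $TP$. A section of $\Hom_\K(L_i,E)$ is a function $f$ on $P$ with values in $E$ such that $f(pg)=f(p)g_i$, so this bundle goes to $E(i)$. The stable trivialization is therefore a twisted framing.

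Forgetting the action identifies $E(i)$ with $E$, and this identification is evaluation on the tautological section of $L_i$. Hence the framing produced by the transfer is the one described after Definition~\ref{twisted}.
\end{proof}

In the same way, for $Y=MB$ every class in the image of $t_k\sm Y$ is represented by a $B$-manifold which is a principal $G$-bundle. Conventions for ordering summands affect these descriptions only by a sign. This does not matter, because we are concerned with subgroups.

\section{The degeneracy locus of a nullbordism}\label{sec-degeneracy}
This section contains the geometric input to Theorem~\ref{main}.

\begin{prop}\label{degeneracy}
Let $Z$ be a space and suppose that $x\in\pi_n(\Sigma^\infty_+Z)$ maps to zero in $M\K_n(Z)$. Then for some $k$, the class $x$ lies in the image of
\[(t_k\sm1)_*\colon\pi_n(X_k\sm Z_+)\to\pi_n(\Sigma^\infty_+Z).\]
\end{prop}

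We first record the transversality statement that we need. Write $S(\K^k)$ and $D(\K^k)$ for the unit sphere and the unit disc.

\begin{lem}\label{generic}
Let $W$ be a compact manifold and $E$ a $\K$-vector bundle of rank $k$ over $W$. Any trivialization $\partial W\times\K^k\to E|_{\partial W}$ extends to a $\K$-linear bundle map $\phi\colon W\times\K^k\to E$ such that the section $(w,v)\mapsto\phi_w(v)$ of the pullback of $E$ to $W\times S(\K^k)$ is transverse to zero.
\end{lem}

\begin{proof}
Choose any extension $\phi^0$. The set of points where $\phi^0$ is not invertible is a compact subset of the interior of $W$. Choose an open neighborhood $U$ of this set whose closure also lies in the interior. Choose bundle maps $\psi_1,\dots,\psi_m$ which vanish near $\partial W$ and span $\Hom_\K(\K^k,E_w)$ over $\R$ at every $w\in U$. For $\lambda$ in a small open ball in $\R^m$, the map $\phi^\lambda=\phi^0+\sum\lambda_i\psi_i$ is invertible outside $U$.

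If $v\neq0$, then evaluation at $v$ maps $\Hom_\K(\K^k,E_w)$ onto $E_w$. Thus $(\lambda,w,v)\mapsto\phi^\lambda_w(v)$ is transverse to zero for $|v|=1$. By Sard's theorem, $\phi=\phi^\lambda$ has the required property for almost every $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degeneracy}]
Represent $x$ by a framed manifold $M$ with a map to $Z$. By hypothesis $M=\partial W$, where the map to $Z$ extends over $W$ and $W$ has a stable $\K$-structure extending the one given by the framing. After stabilizing, this structure consists of a $\K$-vector bundle $E$ of rank $k$ over $W$ and a real isomorphism
\[j\colon TW\oplus\R^a\to E,\qquad dk=n+1+a.\]
Let $c\colon\K^k\to\R^{n+1+a}$ be the standard real isomorphism. The condition on the boundary is that there is a $\K$-linear trivialization $\phi\colon M\times\K^k\to E|_M$ such that
\[f=c\,\phi^{-1}j\colon TM\oplus\R\oplus\R^a\to\R^{n+1+a}\]
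is the given framing. Here $\R$ is spanned by the outward normal. Extend $\phi$ over $W$ as in Lemma~\ref{generic}.

\emph{The free action.} Let
\[P=\{(w,v)\in W\times S(\K^k):\phi_w(v)=0\}.\]
Since $\phi$ is invertible near $M$, this is a closed manifold. Its dimension is $(n+1)+(dk-1)-dk=n$. The group $G$ acts freely on $P$ by $(w,v)g=(w,vg)$. The projection $P\to W$ is invariant, so $E$ and the map to $Z$ pull back to $P/G$.

\emph{The bordism.} Consider the section $\sigma_0(w,v)=\phi_w(v)$ over $W\times D(\K^k)$. By homogeneity it is transverse to zero wherever $v\neq0$. It is also transverse to zero wherever $\phi_w$ is invertible. It can therefore be perturbed to a transverse section $\sigma$ which agrees with $\sigma_0$ near the whole boundary of $W\times D(\K^k)$. Let $Q=\sigma^{-1}(0)$.

The set $Q$ avoids the corner $M\times S(\K^k)$. Near $M\times D(\K^k)$ it coincides with $W\times\{0\}$, and near $W\times S(\K^k)$ it consists of the points $(w,sv)$ with $(w,v)\in P$ and $s\leq1$ close to $1$. Hence $Q$ is a compact $(n+1)$-manifold with
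\[\partial Q=(M\times\{0\})\sqcup P,\]
and it maps to $Z$ through $W$.

\emph{The framing of the bordism.} Give $W\times\K^k$ the product of a Riemannian metric on $W$ and the Euclidean metric. The derivative of $\sigma$ identifies the orthogonal complement of $TQ$ with $E$. This gives an isomorphism of bundles over $Q$
\[\rho=(\rho_1,\rho_2)\colon TQ\oplus E\to TW\oplus\K^k\]
which restricts to the inclusion on $TQ$. Define an isomorphism
\begin{gather*}
\Theta\colon TQ\oplus\R^a\oplus(E\oplus\K^k)\longrightarrow\R^{n+1+a}\oplus(E\oplus\K^k),\\
\Theta(u,b,e,z)=\bigl(c(z),\ j(\rho_1(u,e),b),\ \rho_2(u,e)\bigr).
\end{gather*}
The summand $E\oplus\K^k$ occurs on both sides, so $\Theta$ determines a framing of $Q$. It remains to identify the framings induced on the two parts of the boundary.

\emph{The boundary $M$.} Along $M\times\{0\}$ we have $TQ=TW$ and $\rho(u,e)=(u,\phi^{-1}e)$. Identify $E|_M$ with $\K^k$ by $\phi$, and $\K^k$ with $\R^{n+1+a}$ by $c$. Then
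\[\Theta(u,b,e,z)=(z,\ f(u,b),\ e).\]
This is $f\oplus\mathrm{id}$ followed by a constant cyclic permutation of three blocks of equal size. That permutation has determinant one, so it is homotopic to the identity. Thus $M$ receives its given framing.

\emph{The boundary $P$.} Near $P$ the section satisfies $\sigma(w,vg)=\sigma(w,v)g$, and the metric is invariant. It follows that along $P$ the map $\rho$ is an equivariant isomorphism
\[TQ\oplus E(1)\to TW\oplus\K^k(1).\]
The radial vector field is invariant and points out of $Q$, so $TQ|_P=TP\oplus\R$ equivariantly. The maps $j$ and $c$ are pulled back from $W$, so they are equivariant for the untwisted actions. Hence $\Theta$ restricts to an equivariant isomorphism
\[TP\oplus\R^{1+a}\oplus\bigl(E(1)\oplus\K^k\bigr)\longrightarrow\R^{n+1+a}\oplus\bigl(E\oplus\K^k(1)\bigr).\]
This is a twisted framing of $P$, and its underlying framing is the one induced from $Q$.

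We conclude that $x+[P]=0$ in $\pi_n(\Sigma^\infty_+Z)$. By Lemma~\ref{pt}, the class $[P]$ lies in the image of $t_k\sm1$, and therefore so does $x$.
\end{proof}

\section{The image of the iterated transfer}\label{sec-image}
We now compare the two maps $I\to S^0$ and $t_k\colon X_k\to S^0$. For $\K=\R$ or $\C$ we show that, allowing $k$ to vary, the same maps out of finite spectra factor through each of them. This passes to smash powers and gives the main theorem.

\subsection{Maps out of finite spectra}

\begin{lem}\label{bounds}
Let $\K$ be $\R$ or $\C$. For every space $Z$, the composite
\[\pi_n(X_k\sm Z_+)\to\pi_n(\Sigma^\infty_+Z)\to M\K_n(Z)\]
is zero.
\end{lem}

\begin{proof}
Let $q\colon P\to N$ be a principal $G$-bundle with a twisted framing and a map $N\to Z$. Then $P$ is the boundary of the disc bundle $D(L)$, which maps to $Z$ through $N$. This proves the lemma for $\K=\R$.

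Suppose that $\K=\C$. The twisted framing descends to an isomorphism
\[TN\oplus\R^{1+a}\oplus\Hom_\C(L,E)\oplus\C^k\cong\R^{n+a}\oplus E\oplus\Hom_\C(L,\C^k),\]
which is a stable complex structure on $N$. The identifications of $E(1)$ with $E$ and of $\C^k(1)$ with $\C^k$ are complex linear. So the stable complex structure determined by the framing of $P$ is the one pulled back from $N$, using $TP=q^*TN\oplus\R$.

Give $D(L)$ the stable complex structure $TN\oplus L$. Along $P$, the outward normal trivializes the complex line bundle $L$, and $i$ times the outward normal generates the circle action. Hence the induced structure on the boundary is also the one pulled back from $N$, and $P$ is a stably complex boundary over $Z$.
\end{proof}

\begin{lem}\label{finite}
Let $A$ be a finite spectrum and $g\colon A\to S^0$ a map.
\begin{enumerate}
\item If $g$ factors through $I\to S^0$, then it factors through $t_k$ for some $k$.
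\item If $\K$ is $\R$ or $\C$ and $g$ factors through some $t_k$, then it factors through $I\to S^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $DA$ be the Spanier--Whitehead dual, so that $[A,X]=\pi_0(X\sm DA)$ naturally in the spectrum $X$. For $m$ large, $\Sigma^mDA$ is the suspension spectrum of a finite pointed complex $Z$, and so it is a retract of $\Sigma^\infty_+Z$. The sequence
\[[A,X_k]\to[A,S^0]\to[A,M\K]\]
is therefore a retract of the sequence
\[\pi_m(X_k\sm Z_+)\to\pi_m(\Sigma^\infty_+Z)\to M\K_m(Z).\]
A map to $S^0$ factors through $I$ exactly when its composite with the unit of $M\K$ is null. So (1) follows from Proposition~\ref{degeneracy} and (2) follows from Lemma~\ref{bounds}.
\end{proof}

\subsection{The filtration}

\begin{thm}\label{general}
Let $Y$ be a spectrum and $r\geq1$. Every element of $F^r_\K\pi_n(Y)$ lies in the image of
\[(t_k^{\sm r}\sm1)_*\colon\pi_n(X_k^{\sm r}\sm Y)\to\pi_n(Y)\]
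for some $k$. Conversely, if $\K$ is $\R$ or $\C$, then for all $k_1,\dots,k_r$ the image of $(t_{k_1}\sm\dots\sm t_{k_r}\sm1)_*$ is contained in $F^r_\K\pi_n(Y)$.
\end{thm}

\begin{proof}
Write $I$ as a filtered homotopy colimit of finite spectra $A$. Then $I^{\sm r}\sm Y$ is the homotopy colimit of the spectra $A^{\sm r}\sm Y$. An element $x\in F^r_\K\pi_n(Y)$ therefore factors as
\[S^n\longrightarrow A^{\sm r}\sm Y\xrightarrow{\ g^{\sm r}\sm1\ }Y,\]
where $A$ is finite and $g$ is a composite $A\to I\to S^0$. By Lemma~\ref{finite}(1), we have $g\simeq t_kh$ for some $h\colon A\to X_k$. Then $g^{\sm r}\simeq t_k^{\sm r}h^{\sm r}$, which proves the first claim.

For the converse, an element of $\pi_n(X_{k_1}\sm\dots\sm X_{k_r}\sm Y)$ comes from $A_1\sm\dots\sm A_r\sm Y$ for some maps $A_i\to X_{k_i}$ out of finite spectra. By Lemma~\ref{finite}(2), each composite $A_i\to X_{k_i}\to S^0$ factors through $I$. So the image of the element in $\pi_n(Y)$ comes from $I^{\sm r}\sm Y$.
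\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The equivalence is Theorem~\ref{general} for $\K=\C$ and $Y=S^0$, translated by Lemma~\ref{pt}.

Now let $x=(t_k^{\sm r})_*z$, and represent $z$ by a manifold $N\to(B_k)^r$ of dimension $n-r\geq4$. The space $(B_k)^r$ is simply connected and of finite type. By surgery below the middle dimension \cite[Theorem 1.2]{wall}, we can make $N\to(B_k)^r$ a $2$-connected map without changing $z$. The induced map of principal $T^r$-bundles
\[P\to(\mathrm{Gr}_k\times ET^1)^r\]
is then $2$-connected too. Its target is simply connected, so $P$ is simply connected.
\end{proof}

Taking $\K=\R$ instead gives the following.

\begin{cor}
An element of $\pi_n^s$ has mod $2$ Adams filtration at least $r$ if and only if it is represented by a closed manifold with a free $(\Z/2)^r$ action and a twisted framing.
\end{cor}

\subsection{Characteristic numbers}
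Let $\K=\C$. A twisted framing of a principal $T^r$-bundle $P\to N$ gives $N$ a stable complex structure and hence an orientation. Its \emph{Chern numbers} are the integers obtained by evaluating monomials in the classes $c_1(L_i)$ and $c_j(E_i)$ on the fundamental class of $N$.

\begin{prop}\label{numbers}
Let $P$ and $P'$ be closed $n$-manifolds with free $T^r$ actions and twisted framings. If they have the same Chern numbers, then $[P]-[P']$ has Adams--Novikov filtration at least $r+1$.
\end{prop}

\begin{proof}
Adding a trivial line bundle to $E_i$ adds $\C(i)\oplus\C$ to the source of $\theta$ and $\C\oplus\C(i)$ to the target. Extend $\theta$ by interchanging these two summands. This changes neither the Chern numbers nor the homotopy class of the underlying framing. So we may assume that all the bundles have the same rank $k$.

Let $X=X_k^{\sm r}$ and let $z\in\pi_n(X)$ be the difference of the classes of $P$ and $P'$. The cohomology of $(B_k)^r$ is polynomial on the classes $c_1(L_i)$ and $c_j(E_i)$. By the Thom isomorphism, the hypothesis says that $z$ maps to zero in $H_n(X;\Q)$, so $z$ is a torsion element. The cells of $X$ all have the same parity, so $MU_*(X)$ is torsion free. Hence $z$ maps to zero in $MU_n(X)$ and lifts to $\pi_n(I\sm X)$.

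Apply Theorem~\ref{general} with $Y=I$. The image of this lift in $\pi_n(I)$ comes from $I^{\sm(r+1)}$, and it maps to $[P]-[P']$ in $\pi_n^s$.
\end{proof}

For invariant framings and $r=1$, L\"offler and Smith \cite{loffler-smith} computed the $e$-invariant of $P$ from a Chern number of $N$. By Theorem~\ref{main} and Proposition~\ref{numbers}, every element of $F^r_\C\pi_n^s/F^{r+1}_\C\pi_n^s$ is determined by the Chern numbers of such an orbit space, for every $r$.

\appendix
\section{Low filtration and the $\alpha$-invariant}
The two lemmas in this appendix are standard. They are used only for Theorem~\ref{lowrank} and the remark after it.

\begin{lem}\label{lowfiltration}
If $n\geq2$ is even, then $\pi_n^s=F^2_\C\pi_n^s$. If $n$ is odd and $x\in\pi_n^s$ satisfies $\alpha(x)=0$, then $x\in\im J+F^3_\C\pi_n^s$.
\end{lem}

\begin{proof}
The quotient $F^s_\C\pi_n^s/F^{s+1}_\C\pi_n^s$ is a subquotient of $MU_n(I^{\sm s})$. The spectrum $I$ has only odd dimensional cells, so this group vanishes unless $s\equiv n\pmod2$. Since $\pi_n^s=F^1_\C\pi_n^s$, this proves the first claim. It also shows that $F^2_\C=F^3_\C$ in odd stems.

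Let $n$ be odd, and let $e_\C\colon\pi_n^s\to\Q/\Z$ be the complex $e$-invariant. A lift of $x$ to $\pi_n(I)=\pi_{n+1}(MU/S^0)$ is a stably complex manifold $W$ with framed boundary. Conner and Floyd \cite[\S\S15--16]{conner-floyd} show that $e_\C(x)$ is the Todd number of $W$ modulo $\Z$, and that if this number is an integer then $W$ has the Chern numbers of a closed stably complex manifold. So if $e_\C(x)=0$, then $x$ has a lift whose Chern numbers all vanish. Such a lift is a torsion element of $\pi_n(I)$. It maps to zero in the torsion free group $MU_n(I)$, and hence $x\in F^2_\C=F^3_\C$. It remains to show that $\alpha(x)=0$ implies $e_\C(x)\in e_\C(\im J)$.

If $n\equiv3\pmod4$, this follows from Adams' calculation \cite{adams} that the real $e$-invariant, which determines $e_\C$, has the same image on $\im J$ as on $\pi_n^s$.

Suppose that $n\equiv1\pmod4$. The invariant $e_\C(x)$ is computed by lifting $x$ to $\pi_{n+1}(KU/S^0)$ and mapping to $\pi_{n+1}(KU/S^0)\otimes\Q=\Q$. Since $\alpha(x)=0$, we can choose a lift which comes from $\pi_{n+1}(KO/S^0)$. This group is finite because $KO_{n+1}$ and $\pi_n^s$ are finite. Thus $e_\C(x)=0$.
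\end{proof}

The next proof uses the distinction between even and odd circle actions on spin manifolds, which goes back to Atiyah and Hirzebruch \cite{atiyah-hirzebruch}. We also write $\alpha$ for the Atiyah--Bott--Shapiro orientation $MSpin\to KO$.

\begin{lem}\label{alpha}
If $P$ is a closed spin $n$-manifold with a free $T^r$ action, then $\alpha(P)\in\eta^rKO_{n-r}$.
\end{lem}

\begin{proof}
We may assume that $P$ is connected. For each coordinate circle of $T^r$, the orbit of a frame is a loop in the stable oriented frame bundle of $P$.

Suppose that one of these loops does not lift to a closed loop in the spin double cover. Let $D$ be the disc bundle with boundary $P$ associated to that circle. The obstruction to extending the spin structure over $D$ lies in $H^2(D,P;\Z/2)=\Z/2$, and it is detected on a single fiber. Relative to a trivialization of $TD$ over the fiber, the orbit of a frame makes one full rotation. So the obstruction vanishes exactly when the loop does not lift. Thus $P$ is a spin boundary and $\alpha(P)=0$.

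Otherwise the action lifts to the spin structure, which descends to $N=P/T^r$. Then $[P]\in MSpin_n$ is the image of a class $[N\to(\C P^m)^r]$ under the $r$-fold smash power of the ordinary circle transfer $t_0$. The composite
\[\Sigma\,\Sigma^\infty_+\C P^m\xrightarrow{\ t_0\ }S^0\to KO\]
is an element of $KO^{-1}(\C P^m)$ which restricts to $\eta$ on a point. We have $\widetilde{KO}{}^{-1}(\C P^m)=0$. Indeed, the only groups that can contribute in the Atiyah--Hirzebruch spectral sequence are $H^{8i}(\C P^m;KO_{8i+1})$ for $i\geq1$. These are hit by $d_2$, because $\mathrm{Sq}^2(y^{4i-1})=y^{4i}$ for the generator $y\in H^2(\C P^m;\Z/2)$. So the composite is the constant class $\eta$, and its $r$-fold external power is the constant class $\eta^r$. We conclude that $\alpha(P)=\eta^r\alpha(N)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.
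\bibitem{afg} M.~Ando, C.~P. French and N.~Ganter, \emph{The Jacobi orientation and the two-variable elliptic genus}, Algebr. Geom. Topol. \textbf{8} (2008), 493--539.
\bibitem{atiyah-hirzebruch} M.~F. Atiyah and F.~Hirzebruch, \emph{Spin-manifolds and group actions}, Essays on Topology and Related Topics, Springer, 1970, 18--28.
\bibitem{iterated} A.~Baker, D.~Carlisle, B.~Gray, S.~Hilditch, N.~Ray and R.~Wood, \emph{On the iterated complex transfer}, Math. Z. \textbf{199} (1988), 191--207.
\bibitem{becker-schultz} J.~C. Becker and R.~E. Schultz, \emph{Equivariant function spaces and stable homotopy theory. I}, Comment. Math. Helv. \textbf{49} (1974), 1--34.
\bibitem{conner-floyd} P.~E. Conner and E.~E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math. 28, Springer, 1966.
\bibitem{hitchin} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.
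\bibitem{kahn-priddy} D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972), 981--987.
\bibitem{kervaire-milnor} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.
\bibitem{knapp-rank} K.~Knapp, \emph{Rank and Adams filtration of a Lie group}, Topology \textbf{17} (1978), 41--52.
\bibitem{knapp-bistable} K.~Knapp, \emph{On the bi-stable $J$-homomorphism}, Algebraic Topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 13--22.
\bibitem{koschorke} U.~Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.
\bibitem{laures} G.~Laures, \emph{On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5667--5688.
\bibitem{lawson-yau} H.~B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. \textbf{49} (1974), 232--244.
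\bibitem{loffler-smith} P.~L\"offler and L.~Smith, \emph{Line bundles over framed manifolds}, Math. Z. \textbf{138} (1974), 35--52.
\bibitem{porteous} I.~R. Porteous, \emph{Simple singularities of maps}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 286--307.
\bibitem{schultz} R.~Schultz, \emph{Transformation groups and exotic spheres}, Group Actions on Manifolds, Contemp. Math. 36, Amer. Math. Soc., 1985, 243--267.
\bibitem{stong} R.~E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.
\bibitem{wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.
\end{thebibliography}
\end{document}
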